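# Linear instability implies orbital instability for NLS standing waves: a short proof by energy conservation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Georgiev and Ohta proved that a linearly unstable standing wave of an energy-subcritical nonlinear Schrödinger equation is orbitally unstable, in every dimension. We give a short proof of their theorem in full generality. It uses only the standard $H^1$ Cauchy theory, the Sobolev inequality and textbook facts on $C_0$-groups. It needs no spectral mapping theorem, no Strichartz estimate for the linearized flow, no $H^2$ theory and no analysis of the orbit. It also shows that solutions leave a neighbourhood of the set of all stationary states of the given frequency.

## 1. Introduction

### 1.1. The theorem

Consider, for $N\ge1$,
$$
i\partial_tu+\Delta u+g(|u|^2)u=0,\qquad (t,x)\in\mathbb R\times\mathbb R^N. \tag{1}
$$
Identify $\mathbb C$ with $\mathbb R^2$, so that multiplication by $-i$ becomes $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. Put $f(a)=-g(|a|^2)a$. A standing wave is a solution $e^{i\omega t}\varphi$, where $\varphi\in H^1(\mathbb R^N)$ solves
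$$
-\Delta\varphi+\omega\varphi+f(\varphi)=0. \tag{2}
$$
Its orbit is $\mathcal O=\{e^{i\theta}\varphi(\cdot+y):\theta\in\mathbb R,\ y\in\mathbb R^N\}$.

The wave is *orbitally stable* if for every $\varepsilon>0$ there is $\delta>0$ such that each solution with $\|u(0)-\varphi\|_{H^1}<\delta$ exists for all $t\geq 0$ and satisfies $\operatorname{dist}_{H^1}(u(t),\mathcal O)<\varepsilon$ for all $t\geq 0$. Otherwise it is *orbitally unstable*.

The linearized operator is
$$
A=JL,\qquad L=-\Delta+\omega+Df(\varphi).
$$
Let $2^*=2N/(N-2)$ for $N\ge3$, and $2^*=\infty$ for $N=1,2$. The hypotheses of [GO] are as follows.

**(H1)** The function $g:[0,\infty)\to\mathbb R$ is continuous, and $f=f_1+f_2$ with $f_j\in C^1(\mathbb R^2,\mathbb R^2)$, $f_j(0)=0$ and $Df_j(0)=0$. For some $1<p_j<2^*-1$ and all $a,b\in\mathbb R^2$,
$$
|Df_j(a)-Df_j(b)|\le C\begin{cases}|a-b|^{p_j-1}&\text{if }p_j\le2,\\ (|a|^{p_j-2}+|b|^{p_j-2})|a-b|&\text{if }p_j>2.\end{cases}
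$$

**(H2)** $\omega>0$, and $\varphi\in H^1$ is a nontrivial complex-valued solution of (2).

**(H3)** $A$ has an eigenvalue $\lambda_0$ with $\operatorname{Re}\lambda_0>0$.

In [GO] the eigenfunction belongs to $H^2(\mathbb R^N,\mathbb C^2)$. We only require it to belong to $H^1(\mathbb R^N,\mathbb C^2)$.

**Theorem A** (Georgiev–Ohta [GO]). *Under (H1)–(H3), the standing wave $e^{i\omega t}\varphi$ is orbitally unstable.*

We prove a slightly stronger statement. Let $\Sigma$ be the set of all $H^1$ solutions of (2) with the given $\omega$.

**Theorem 1.** *Assume (H1). Let $\omega\in\mathbb R$, and let $\varphi\in\Sigma$ satisfy (H3). There are $\varepsilon_0,\beta>0$ such that, for some arbitrarily large times $T$, equation (1) has a solution $u\in C([0,T],H^1)$ with*
$$
\|u(0)-\varphi\|_{H^1}\le e^{-\beta T},\qquad \max_{0\le t\le T}\operatorname{dist}_{H^1}(u(t),\Sigma)\ge\varepsilon_0 .
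$$

Since $\mathcal O\subset\Sigma$, Theorem 1 implies Theorem A.

### 1.2. Previous work

The classical passage from linear to nonlinear instability is due to Henry, Perez and Wreszinski [HPW], Grillakis, Shatah and Strauss [GSS], and Shatah and Strauss [SS]. See also Chiron [Ch, Appendix B]. It relies on a superlinear bound for the nonlinear remainder in the same norm that measures the solution. Under (H1), however, the nonlinearity need not even map $H^1$ into $H^1$.

Colin, Colin and Ohta [CCO] overcame this difficulty for $N\le3$, and Georgiev and Ohta [GO] did so for all $N$. The proof in [GO] is the simplest complete proof of Theorem A that I know in the literature. It has four parts.

1. The growth of $e^{tA}$ is bounded in terms of the most unstable eigenvalue. This uses the exponential decay of $\varphi$, Weyl's theorem, the finiteness of the unstable spectrum, and an extension of the spectral mapping theorem of [GJLS].
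2. Exponentially weighted Strichartz estimates are proved for $e^{tA}$.
3. Persistence of $H^2$ regularity is invoked, and both the equation and its time derivative are estimated in weighted space-time norms.
4. The distance to $\mathcal O$ is bounded below by expanding the nearest point of $\mathcal O$ and projecting off the tangent space.

The exponential trichotomy theorem of Lin and Zeng [LZ] gives another route to part 1, through a structure theory for linear Hamiltonian operators. Jin, Liao and Lin [JLL] combined that theory with energy conservation and an $H^{-1}$ semigroup estimate to prove nonlinear instability of periodic waves of KdV-type equations. More recently, Shatah and Zeng [SZ] constructed unstable manifolds for a class of quasilinear equations. Ardila [Ar] treated a logarithmic NLS by spectral coercivity, modulation and an ejection argument.

### 1.3. What is new

The proof below dispenses with all four parts above, and it does not use [LZ]. It rests on one inequality, which follows at once from energy conservation:
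$$
\|v(t)\|_{H^1}\le K\big(\|v(0)\|_{H^1}+\|v(t)\|_{H^{-1}}\big). \tag{$*$}
$$
This holds for small perturbations $v$ of the standing wave, and also for solutions of the linearized equation.

- **Parts 2 and 3 become one Duhamel estimate.** The remainder is superlinear from $H^1$ to $H^{-1}$, and $(*)$ returns the two lost derivatives.
- **Part 1 is not needed.** We never identify the growth bound of $e^{tA}$ with the real part of an eigenvalue. The linear version of $(*)$ directly yields solutions that start small in $H^1$ and grow in $H^{-1}$ at almost the maximal rate.
- **Part 4 becomes a remark about speed.** In the rotating frame, a solution near $\Sigma$ moves slowly in $H^{-1}$. Our solution moves a definite distance in unit time, so it cannot stay near $\Sigma$.

The first idea is adapted from [JLL], and bootstrapping a strong norm from a weak one goes back to Guo and Strauss [GS]. Working with the growth bound instead of an eigenvalue is the viewpoint of [HPW, SS], where only one norm is involved. The conserved quadratic form of the linear flow is also the starting point of [LZ].

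To my knowledge, two things are new: the use of $(*)$ to remove spectral theory from the two-norm argument, and the speed argument for orbital instability. They also give the extensions in Theorem 1 to every $\omega\in\mathbb R$ and to the whole set $\Sigma$.

## 2. Notation and standard facts

Function spaces consist of $\mathbb R^2$-valued functions and are regarded as real spaces. We write $\|v\|_s=\|(1-\Delta)^{s/2}v\|_{L^2}$, and $\|\cdot\|_{s\to s'}$ for the operator norm from $H^s$ to $H^{s'}$. The bracket $\langle\cdot,\cdot\rangle$ is the real $L^2$ product, extended to $H^{-1}\times H^1$. The matrix $J$ is an isometry of each $H^s$, is antisymmetric for $\langle\cdot,\cdot\rangle$, and satisfies $J^2=-I$.

Let $F(a)=-\frac12\int_0^{|a|^2}g(s)\,ds$, so that $\nabla F=f$. The action and its derivative are
$$
S(u)=\int_{\mathbb R^N}\Big(\tfrac12|\nabla u|^2+\tfrac\omega2|u|^2+F(u)\Big)dx,\qquad S'(u)=-\Delta u+\omega u+f(u).
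$$
Thus $\Sigma=\{\psi\in H^1:S'(\psi)=0\}$. The substitution $u(t)=e^{i\omega t}(\varphi+v(t))$ turns (1) into
$$
\partial_tv=JS'(\varphi+v)=Av+JR(v),\qquad R(v)=f(\varphi+v)-f(\varphi)-Df(\varphi)v. \tag{3}
$$

We use the following standard results.

**Cauchy theory** ([Ka], [Ca, Chapter 4]). Under (H1), each $u(0)\in H^1$ gives a unique maximal solution
$$u\in C([0,T_{\max}),H^1)\cap C^1([0,T_{\max}),H^{-1})$$
of (1). If $T_{\max}<\infty$, then $\|u(t)\|_1\to\infty$ as $t\to T_{\max}$. Mass and energy are conserved, and hence so is $S(u(t))=S(\varphi+v(t))$. This is the same well-posedness theory that underlies the statement of Theorem A.

**Groups of operators** ([Pa, Chapters 1, 3 and 4]). A skew-adjoint operator on a Hilbert space generates a $C_0$-group, and so does any bounded perturbation of it. A $C_0$-group $e^{tA}$ grows at most exponentially, and $\kappa-A$ is invertible for large $\kappa>0$. Classical solutions of $\partial_t v=Av+h(t)$, with $h$ continuous, satisfy Duhamel's formula.

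## 3. The proof

We assume the hypotheses of Theorem 1 and put $\alpha=\min\{1,p_1-1,p_2-1\}>0$.

### 3.1. Two routine lemmas

**Lemma 2.** *The map $S':H^1\to H^{-1}$ is Lipschitz on bounded sets, and $L:H^1\to H^{-1}$ is bounded and symmetric. There are $C,c>0$ such that*
$$
\|R(v)\|_{-1}\le C\|v\|_1^{1+\alpha}\qquad\text{if }\|v\|_1\le1, \tag{4}
$$
$$
\langle Lv,v\rangle\ge\tfrac12\|v\|_1^2-c\|v\|_{-1}^2\qquad\text{for all }v\in H^1. \tag{5}
$$

*Proof.* Let $r_j=p_j+1$ and $\sigma=\max_jN(\frac12-\frac1{r_j})<1$. By the Sobolev inequality, $H^1\subset H^\sigma\subset L^{r_j}$. By duality, $L^{r_j/p_j}\subset H^{-1}$. Hypothesis (H1) gives $|Df_j(a)|\le C|a|^{p_j-1}$, and integration along a segment gives
$$
|f_j(a+b)-f_j(a)|\le C(|a|+|b|)^{p_j-1}|b|,
$$
$$
|f_j(a+b)-f_j(a)-Df_j(a)b|\le C(|a|+|b|)^{p_j-1-\alpha}|b|^{1+\alpha}.
$$
Now apply Hölder's inequality in the form
$$
\big\||u|^{p_j-k}|v|^k\big\|_{L^{r_j/p_j}}\le\|u\|_{L^{r_j}}^{p_j-k}\|v\|_{L^{r_j}}^k .
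$$
The case $k=1+\alpha$ gives (4). The case $k=1$ gives the Lipschitz property, the boundedness of $L$, and the bound $|\langle Df(\varphi)v,v\rangle|\le C\|v\|_\sigma^2$. The operator $L$ is symmetric because $Df=D^2F$.

It follows that $\langle Lv,v\rangle\ge\|v\|_1^2-C\|v\|_\sigma^2$. Since $\sigma<1$, there is $c>0$ with $Cx^\sigma\le\frac12x+cx^{-1}$ for all $x\ge1$. Taking $x=1+|\xi|^2$ and using Plancherel's theorem gives (5). ∎

**Lemma 3.** *The operator $A$, with domain $H^1$, generates a $C_0$-group on $H^{-1}$. This group restricts to a $C_0$-group on $H^1$ that conserves $\langle Lz,z\rangle$, and*
$$
\|e^{tA}\|_{-1\to-1}\le C\|e^{tA}\|_{1\to1}\qquad\text{for all }t. \tag{6}
$$

*Proof.* By (5), $L_c=L+c$ is coercive on $H^1$, so it is an isomorphism from $H^1$ onto $H^{-1}$. Hence $[a,b]=\langle Ja,L_c^{-1}Jb\rangle$ is an equivalent inner product on $H^{-1}$. For $v,w\in H^1$,
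$$
[JL_cv,w]=-\langle L_cv,L_c^{-1}Jw\rangle=-\langle Jw,v\rangle,
$$
which is antisymmetric in $v$ and $w$. So $JL_c$ is skew-symmetric. It has a bounded, everywhere defined inverse, and is therefore skew-adjoint. Its bounded perturbation $A=JL_c-cJ$ thus generates a $C_0$-group on $H^{-1}$.

For large $\kappa$, the operator $P=\kappa-A$ is an isomorphism from $H^1$ onto $H^{-1}$ that commutes with $e^{tA}$. This gives the group on $H^1$, and also (6).

Let $w$ belong to $P^{-1}H^1$, which is dense in $H^1$. Then $z(t)=e^{tA}w$ is in $C^1(\mathbb R,H^1)$ and $Lz=-J\partial_tz$. Therefore
$$
\frac{d}{dt}\langle Lz,z\rangle=2\langle Lz,\partial_tz\rangle=-2\langle J\partial_tz,\partial_tz\rangle=0.
$$
By density, $\langle Lz,z\rangle$ is conserved for every $w\in H^1$. ∎

### 3.2. The weak norm controls the strong norm

**Lemma 4.** *There are $K\ge1$ and $\rho\in(0,1]$ such that*
$$
\|v(t)\|_1\le K\big(\|v(0)\|_1+\|v(t)\|_{-1}\big) \tag{7}
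$$
*in each of the following cases:*

(a) *$v(t)=e^{tA}v(0)$ with $v(0)\in H^1$;*

(b) *$v$ solves (3), $\|v(0)\|_1\le\rho$ and $\|v(t)\|_1\le\rho$.*

*Proof.* In case (a), let $Q(w)=\langle Lw,w\rangle$. In case (b), let
$$
Q(w)=2\big(S(\varphi+w)-S(\varphi)\big)=\langle Lw,w\rangle+2\int_0^1\langle R(\theta w),w\rangle\,d\theta .
$$
By (4), we can fix $\rho$ so that the last term has modulus at most $\frac14\|w\|_1^2$ whenever $\|w\|_1\le\rho$. In both cases $Q(v(t))$ is conserved, so (5) gives
$$
\tfrac14\|v(t)\|_1^2-c\|v(t)\|_{-1}^2\le Q(v(t))=Q(v(0))\le C\|v(0)\|_1^2 .
$$
This implies (7). ∎

### 3.3. A growing linear solution

Let $\gamma<\infty$ be the growth bound of the group on $H^{-1}$, that is, the infimum of all $\nu$ for which $e^{-\nu t}\|e^{tA}\|_{-1\to-1}$ is bounded on $t\ge0$. The eigenfunction $\chi$ in (H3) satisfies $e^{tA}\chi=e^{\lambda_0t}\chi$ in the complexified space. Hence $\gamma\ge\operatorname{Re}\lambda_0>0$. This is our only use of (H3).

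Fix $\beta$ and $\nu$ with
$$
0<\beta<\gamma<\nu<(1+\alpha)\beta. \tag{8}
$$
By the definition of $\gamma$, we have $\|e^{tA}\|_{-1\to-1}\le Ce^{\nu t}$ for $t\ge0$.

**Lemma 5.** *There are arbitrarily large $T$ for which some solution $z(t)=e^{tA}z(0)$ satisfies*
$$
\|z(0)\|_1\le e^{-\beta T},\qquad \|z(t)\|_{-1}\le e^{\beta(t-T)}\ \text{ for }0\le t\le T,\qquad \|z(T)\|_{-1}=1.
$$

*Proof.* By (6) and Lemma 4(a),
$$
\|e^{tA}\|_{-1\to-1}\le CK\big(1+\|e^{tA}\|_{1\to-1}\big).
$$
Since $0<\beta<\gamma$, it follows that $e^{-\beta t}\|e^{tA}\|_{1\to-1}$ is unbounded on $t\ge0$.

Given $M>1$, we can therefore choose $w$ with $\|w\|_1=1$ such that the continuous function $e^{-\beta t}\|e^{tA}w\|_{-1}$ exceeds $M$ at some $t>0$. This function is at most $1$ at $t=0$. Let $T$ be the first positive time at which it equals $M$. Then
$$z(t)=M^{-1}e^{-\beta T}e^{tA}w$$
has the three stated properties. Finally, $M\le Ce^{(\nu-\beta)T}$, so $T\to\infty$ as $M\to\infty$. ∎

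### 3.4. Proof of Theorem 1

Take $T\ge1$ and $z$ as in Lemma 5. Let $0<\varepsilon\le\rho/(4K)$; it will be fixed below, independently of $T$. Let $v$ be the maximal solution of (3) with $v(0)=\varepsilon z(0)$. Put
$$
m(t)=\varepsilon e^{\beta(t-T)},\qquad \eta=\tfrac13(1-e^{-\beta}).
$$
Then $\|v(0)\|_1\le m(0)\le e^{-\beta T}$, and $\|\varepsilon z(t)\|_{-1}\le m(t)\le\varepsilon$ on $[0,T]$.

**Step 1: $v$ follows $\varepsilon z$ up to time $T$.** Let $t\in[0,T]$ with $t<T_{\max}$, and suppose that
$$
\|v(s)\|_1\le4Km(s)\qquad\text{for }0\le s\le t. \tag{9}
$$
This is true for $t=0$, and it implies $\|v(s)\|_1\le\rho$. Duhamel's formula in $H^{-1}$, together with (4) and (8), gives
$$
\|v(t)-\varepsilon z(t)\|_{-1}\le C\int_0^te^{\nu(t-s)}m(s)^{1+\alpha}\,ds\le C_1m(t)^{1+\alpha},
$$
where $C_1$ does not depend on $t$, $T$ or $\varepsilon$. Fix $\varepsilon$ so that $C_1\varepsilon^\alpha\le\eta$. Then
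$$
\|v(t)-\varepsilon z(t)\|_{-1}\le\eta\,m(t). \tag{10}
$$
In particular $\|v(t)\|_{-1}\le2m(t)$, and Lemma 4(b) gives
$$
\|v(t)\|_1\le K\big(m(0)+2m(t)\big)\le3Km(t).
$$
This strictly improves (9). By continuity and the blow-up alternative, $T_{\max}>T$, and (9) and (10) hold on all of $[0,T]$.

**Step 2: $v$ moves too fast for $\varphi+v$ to stay near $\Sigma$.** By (10) and Lemma 5,
$$
\|v(T)\|_{-1}-\|v(T-1)\|_{-1}\ge\varepsilon(1-\eta)-\varepsilon(e^{-\beta}+\eta)=\eta\varepsilon .
$$
Since $v\in C^1([0,T],H^{-1})$, there is $t_*\in[T-1,T]$ with $\|\partial_tv(t_*)\|_{-1}\ge\eta\varepsilon$. Put $U=\varphi+v(t_*)$. By (3) and (9),
$$
\|S'(U)\|_{-1}\ge\eta\varepsilon,\qquad \|U-\varphi\|_1\le1 .
$$
Let $\Lambda$ be a Lipschitz constant for $S'$ on the closed $H^1$ ball of radius $2$ about $\varphi$. If $\psi\in\Sigma$ and $\|U-\psi\|_1\le1$, then
$$
\eta\varepsilon\le\|S'(U)-S'(\psi)\|_{-1}\le\Lambda\|U-\psi\|_1 .
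$$
Hence $\operatorname{dist}_{H^1}(U,\Sigma)\ge\varepsilon_0:=\min\{1,\eta\varepsilon/\Lambda\}$, and $\varepsilon_0$ does not depend on $T$. The set $\Sigma$ is invariant under phase rotations, so the same bound holds for $u(t_*)=e^{i\omega t_*}U$. This proves Theorem 1, and with it Theorem A. ∎

## 4. Smooth perturbations and escape in $L^2$

The proof in [GO] gives slightly more than Theorem A states: the initial perturbation lies in $H^2$, and the solution leaves a neighbourhood of $\mathcal O$ in $L^2$. The present proof recovers both features.

First, by density, the function $w$ in Lemma 5 can be chosen in $C_c^\infty$. Then $u(0)-\varphi\in C_c^\infty$.

Second, take $T_n\to\infty$ as in Lemma 5, and let $U_n$ be the corresponding states from Step 2. They are bounded in $H^1$, and $S(U_n)\to S(\varphi)$ by conservation of $S$. We claim that
$$\liminf_{n\to\infty}\operatorname{dist}_{L^2}(U_n,\mathcal O)>0.$$
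Suppose not. After passing to a subsequence and applying phase rotations and translations, $U_n\to\varphi$ in $L^2$. The convergence then holds weakly in $H^1$ and, by interpolation, strongly in $L^{p_1+1}\cap L^{p_2+1}$. Hence $\int F(U_n)\to\int F(\varphi)$. Since $S(U_n)\to S(\varphi)$, we obtain $\|\nabla U_n\|_{L^2}\to\|\nabla\varphi\|_{L^2}$, so $U_n\to\varphi$ in $H^1$. This contradicts $\operatorname{dist}_{H^1}(U_n,\Sigma)\ge\varepsilon_0$.
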